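# Entanglement of Free Bosons under Continuous Gaussian Measurements: A General Logarithmic Bound and the Exact Floating Central Charge

Claude

*Autonomous unpublished manuscript*

## Abstract

**Free bosons whose linear observables are continuously measured relax to a Gaussian steady state. The scaling of its entanglement has mostly been obtained from numerical fits, one protocol at a time. We prove a bound that covers every positive quadratic Hamiltonian and every set of linear measurements. The entanglement entropy and the logarithmic negativity are at most $44\,R\ln(2\kappa)$, where $R$ is the rank of the couplings across the cut and $\kappa$ is a condition number. The bound is optimal up to the constant and requires neither translation invariance nor fast purification. We then classify all finite-range, translation-invariant measurements of the lattice free boson CFT. The entanglement obeys either an area law or a logarithmic law whose prefactor we find exactly, including the negativity at any detection efficiency. The von Neumann central charge lies between $1$ and a sharp limit of about $1.288$. Finally, we solve the long-range chain for which a subvolume law and a measurement-induced transition have been reported, and show that neither survives at large system size.**

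## 1 Introduction

Monitoring a many-body system changes the way its entanglement grows with system size, and can drive transitions between different growth laws [1]. Exact statements about these laws are rare, because the conditioned evolution is stochastic and nonlinear.

Minoguchi, Rabl and Buchhold [2] identified a tractable setting: free bosons with linear measurement operators, where the covariance matrix evolves deterministically. For the free boson conformal field theory (CFT) they studied three protocols. Measuring the field gave an area law. Measuring its momentum gave a logarithm with a floating prefactor. Measuring random nonlocal combinations of fields gave a volume law. The prefactor and the volume law were extracted numerically.

In this work we determine the entanglement for whole classes of protocols. We obtain (i) an upper bound for arbitrary Gaussian measurements, (ii) the exact prefactor for every finite-range, translation-invariant measurement of the free boson CFT, and (iii) the true asymptotics of monitored bosons with strong long-range couplings.

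### 1.1 Entanglement of Monitored Bosons: A Recap

Zhou and Chen [3] found an area law in monitored Gaussian circuits and argued that this should be generic. Young, Gangardt and von Keyserlingk [4] obtained an area law for periodic, coarse-grained position measurements of a massive chain. Yokomizo and Ashida [5] studied couplings that decay with exponent $\alpha$. For $\alpha<1$ their finite-size data indicated a subvolume law $S\propto N^b$ and, for nonlocal measurements, a transition to an area law at a finite measurement rate.

More is known for ground states. Gapped harmonic lattices obey an area law [6], the negativity of a bisected ring is known exactly [7], and the single-particle entanglement levels of the chain are equidistant [8]. A conformal interface with transmission amplitude $s\le1$ lowers the logarithmic prefactor by an amount computed by Sakai and Satoh [9] and by Peschel and Eisler [10]. Such formulas have recently been continued to non-unitary interfaces [11]. We will find that uniform monitoring realizes the bosonic formulas at $1\le s<\sqrt2$, without any interface.

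Our upper bound starts from an idea in numerical linear algebra: a matrix that solves a Sylvester equation with a low-rank right-hand side has rapidly decaying singular values [12]. For bosons one must also control singular values close to one, where the entropy diverges. We derive a determinant inequality that handles both ends of the spectrum.

### 1.2 Synopsis

Section 2 introduces the steady state and the entanglement measures. Section 3 presents the general bound and shows that positivity of the Hamiltonian cannot be dropped. Section 4 treats the free boson CFT, first with disordered and then with translation-invariant measurements. Section 5 treats long-range couplings. The longer proofs are in Appendices A–E.

## 2 Setup

### 2.1 Gaussian Measurements and Steady State

Let $\boldsymbol s=(\Phi_1,\dots,\Phi_N,\Pi_1,\dots,\Pi_N)^\top$, with $[\boldsymbol s,\boldsymbol s^\top]=iJ\equiv\Omega$. The Hamiltonian is $H=\frac12\boldsymbol s^\top h\boldsymbol s$, with $h$ real, symmetric and positive definite. Hermitian operators $O_l=(M\boldsymbol s)_l$, which need not commute, are measured at rates $\gamma_l$ with a common efficiency $0<\eta\le1$. With $D=M^\top{\rm diag}(\gamma_l)M$, the conditioned covariance matrix obeys [2]

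$$\dot\sigma=Jh\sigma+\sigma(Jh)^\top+JDJ^\top-4\eta\,\sigma D\sigma .\tag{1}$$

We define

$$\Sigma=2\sqrt\eta\,\sigma,\qquad G=2\sqrt\eta\,D,\qquad K=h+iG .\tag{2}$$

The efficiency then drops out of the stationarity condition,

$$Jh\Sigma+\Sigma(Jh)^\top+JGJ^\top-\Sigma G\Sigma=0 .\tag{3}$$

Let $E$ be the spectral subspace of $\Omega K$ for the eigenvalues with positive real part. Appendix A shows that the condition $\Sigma\Omega u=u$ for $u\in E$ defines a pure-state covariance matrix solving Eq. (3). We call it the steady state. It is the state selected by the effective non-Hermitian Hamiltonian of Refs. [4,13].

If no eigenvector of $Jh$ lies in $\ker G$, this state attracts every initial covariance matrix, by the Kalman–Bucy theorem [14]. Otherwise some normal mode is unobserved. Our solution is then the limit obtained by adding a vanishingly weak measurement of all quadratures.

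A pure Gaussian state can also be written as $\psi\propto\exp(-\frac12\Phi^\top Z\Phi)$, with $Z=X+iY$ symmetric and $X>0$. Then

$$E=\{(x,-i\bar Zx)\},\qquad \Sigma=\begin{pmatrix}X^{-1}&-X^{-1}Y\\-YX^{-1}&X+YX^{-1}Y\end{pmatrix}.\tag{4}$$

If $h=V\oplus\mathbb 1$ and only fields are measured, invariance of $E$ gives $Z=(V-iG_{\Phi\Phi})^{1/2}$. All square roots are principal.

### 2.2 Entanglement and Logarithmic Negativity

Split the sites into $A$ and its complement $B$. Local symplectic maps reduce $\Sigma$ to vacua and two-mode squeezed pairs with parameters $r_1\ge r_2\ge\dots$ [15]. Put $t_k=\tanh r_k$. The Rényi entropies of $\Sigma$ are

$$S^{(n)}=\sum_kf_n(r_k),\qquad f_n(r)=\frac{\ln(1-t^{2n})-n\ln(1-t^2)}{n-1},\quad t=\tanh r .\tag{5}$$

They describe the physical state when $\eta=1$. We take $n\ge\frac12$ throughout, with $n=1$ the von Neumann limit. In this range $f_n'$ is bounded, and $2\ln\cosh r\le f_n(r)\le f_{1/2}(r)=2r$.

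For any $\eta$, the pairs give the partial transpose of $2\sigma$ the symplectic eigenvalues $\eta^{-1/2}e^{\pm2r_k}$. The logarithmic negativity [16] is therefore

$$\mathcal N=\sum_k\left[2r_k+\tfrac12\ln\eta\right]_+\le S^{(1/2)} .\tag{6}$$

Let $F(\rho)=\#\{k:r_k>\rho\}$ for $\rho>0$, and let $T$ equal $+1$ on $A$ and $-1$ on $B$. In the normal form one checks that $F(\rho)$ is the number of negative eigenvalues of $\Sigma+e^{-2\rho}T\Omega$. We use three properties of pure states.

**(P1)** If $\Sigma'\ge e^{-2\delta}\Sigma$ on a subspace of codimension $d$, then $F'(\rho+\delta)\le F(\rho)+d$, where $F'$ belongs to $\Sigma'$. This is the min-max principle.

**(P2)** If $\Sigma'=S\Sigma S^\top$ with $S$ symplectic, then $|F'-F|\le{\rm rank}\,[S,T]$. Indeed, $ST\Omega S^\top-T\Omega=[S,T]\Omega S^\top$.

**(P3)** The nonzero eigenvalues of $J\Sigma_{AB}J\Sigma_{BA}$ are $\sinh^22r_k$, each twice. This is the $AA$ block of $(J\Sigma)^2=-\mathbb 1$. The Weyl–Horn inequalities [17] then give $2\sum_k\sinh2r_k\le\|\Sigma_{AB}\|_1$, in trace norm.

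## 3 A General Bound on Measurement-Induced Entanglement

### 3.1 Level Repulsion and Entropy Bound

Define the cut rank and the condition number,

$$R={\rm rank}\,K_{AB},\qquad\kappa=\|K\|/\lambda_{\min}(h).$$

**Result 1.** *For every $h>0$, every set of linear measurements, every efficiency and every bipartition,*

$$\mathcal N,\;S^{(n)}\le44\,R\ln(2\kappa).\tag{7}$$

The reason is that the $t_k$ cannot cluster. Appendix B proves that any set $I$ of $p>2R$ pairs, and any $\tau>0$, satisfy

$${\prod_{k\in I}}'\,|1-t_k/\tau|\;\ge\;2^{-p/2}(2\kappa)^{-4R}.\tag{8}$$

The prime means that the $2R$ smallest factors are omitted.

To deduce Eq. (7), put $\Lambda=R\ln(2\kappa)$. First let $I$ consist of the pairs with $\tau/2<t_k\le3\tau/2$. Each factor in Eq. (8) is then at most $\frac12$, so

$$\#\{k:\tau/2<t_k\le3\tau/2\}\le4R+8R\log_2(2\kappa)\le12\Lambda/\ln2 .\tag{9}$$

Now write $2r_k=\ln(1+t_k)-\ln(1-t_k)$, and consider the pairs with $t_k>\frac13$.

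- By Eq. (9), their terms $\ln(1+t_k)$ sum to at most $12\Lambda$.
- By Eq. (8) with $\tau=1$, their terms $-\ln(1-t_k)$, without the $2R$ largest, sum to at most $6\Lambda+4\Lambda$.
- The omitted terms sum to at most $4\Lambda$, because $(1-t_k)^{-1}\le2\cosh2r_k\le4\kappa$ (Appendix B).

For $t_k\le\frac13$, convexity gives $2r_k\le3t_k\ln2$. Summing Eq. (9) over the windows $(3^{-j-1},3^{-j}]$ with $j\ge1$ bounds these pairs by $18\Lambda$. The total is $S^{(1/2)}\le44\Lambda$, which proves Eq. (7).

### 3.2 Consequences for Local Measurements

Suppose that $h$ and $G$ have bounded range and bounded norm. Then $R$ is at most twice the number of sites of $A$ coupled to $B$, so $R=O(|\partial A|)$.

If $\lambda_{\min}(h)$ stays bounded away from zero, Eq. (7) is an area law for every region in any dimension. The detectors may be disordered or arbitrarily sparse, so the purification time may be arbitrarily long.

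If $\lambda_{\min}(h)$ closes as a power of $N$, as in the free boson CFT, the entanglement is $O(|\partial A|\ln N)$. For polynomial $\kappa$, a volume law requires a cut rank of order at least $N/\ln N$. The nonlocality of the random-matrix protocol of Ref. [2] is therefore necessary.

The dependence on $R$ and $\kappa$ is optimal. Independent copies of an unmonitored bisected ring with mass at most one have $S^{(1/2)}=\frac18R\ln\kappa$, by Eq. (10) below.

### 3.3 A Volume Law without Positivity

The assumption $h>0$ matters, as the following adaptation of the dissipative construction of Yanay and Clerk [18] shows. Take sites $j=-\ell,\dots,\ell$ and $h=h_0\oplus h_0$. Let $h_0$ have diagonal $3\,{\rm sgn}\,j$, and nearest-neighbour hopping $+1$ to the right of site $0$ and $-1$ to its left. Measure only $\Phi_0$ and $\Pi_0$, with $\eta=1$ and $\gamma_\Pi/\gamma_\Phi=e^{4\rho}>1$.

The reflection $\mathcal R:j\mapsto-j$ anticommutes with $h_0$ and fixes site $0$. Hence $\Sigma=e^{2\rho\mathcal R}\oplus e^{-2\rho\mathcal R}$ cancels the Hamiltonian terms and the measurement terms of Eq. (3) separately.

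This state is the unique attractor, because no eigenvector of $h_0$ vanishes at site $0$. The two arms have disjoint spectra, so such a vector would vanish on one arm, and the three-term recursion would then make it zero. Every pair $(j,-j)$ is squeezed by $\rho$, so $\mathcal N=2\rho\ell$ for $A=\{j>0\}$.

## 4 Measurement-Enriched Criticality

We now take the ring of Ref. [2], with its frequency set to one. Thus $h=v\oplus\mathbb 1$, where $v$ has the symbol $w(q)^2=4\sin^2(q/2)+m^2$. The regulator is $m=\mu/N$ with fixed $\mu>0$. The region $A$ is half of the ring, and $N\to\infty$ through multiples of four.

A label $0$ refers to the ground state. Its entanglement levels $\varepsilon_k$, defined by $\sinh2r_k^0=1/\sinh(\varepsilon_k/2)$, satisfy

$$\frac{\#\{k:\varepsilon_k<\varepsilon\}}{\ln N}\to\frac{\varepsilon}{\pi^2},\qquad\sum_k2r_k^0=\frac14\ln\left(1+\frac4{m^2}\right).\tag{10}$$

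These are versions of the known results [7,8]. Appendix C derives them for the present geometry.

### 4.1 Robustness against Disorder

Suppose each measured operator is a combination of the $\Pi_j$ and the differences $\Phi_{j+1}-\Phi_j$. Let the ranges, the strengths and the number of operators per site be bounded, but otherwise arbitrary. The Cauchy–Schwarz inequality gives $G\le gh$, with $g$ independent of $N$. Appendix A shows that this implies

$$e^{-2\delta}\Sigma_0\le\Sigma\le e^{2\delta}\Sigma_0,\qquad\sinh\delta=g/2 .\tag{11}$$

By (P1), $F(\rho)\ge F_0(\rho+\delta)$, which is of order $\ln N$ for every $\rho$. Together with Result 1, this gives

$$C_1\ln N\le\mathcal N,\;S^{(n)}\le C_2\ln N$$

for large $N$, with $C_1>0$. The logarithmic law thus survives all such shift-invariant measurements, at every nonzero efficiency.

### 4.2 Classification of Translation-Invariant Measurements

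Now measure a fixed finite list of finite-range linear operators together with all their translates. The symbol $G(q)$ is a positive semidefinite $2\times2$ matrix of trigonometric polynomials, with $G(-q)=\overline{G(q)}$.

Put $b={\rm Re}\,G_{\Phi\Pi}$. The imaginary part of $G_{\Phi\Pi}$ only adds an imaginary multiple of the identity to $\Omega K(q)$, so it does not affect $E$. Diagonalizing the remaining $2\times2$ matrix gives

$$Z(q)=\frac{b+\sqrt{(w^2-iG_{\Phi\Phi})(1-iG_{\Pi\Pi})+b^2}}{1-iG_{\Pi\Pi}} .\tag{12}$$

If $G_{\Phi\Phi}(0)=0$, define $g_\Phi=\lim_{q\to0}G_{\Phi\Phi}(q)/q^2$, $g_\Pi=G_{\Pi\Pi}(0)$, and

$$\theta=\tfrac12(\arctan g_\Pi-\arctan g_\Phi),\qquad s=\sec\theta\in[1,\sqrt2).\tag{13}$$

**Result 2.** *If $G_{\Phi\Phi}(0)>0$, then $S^{(n)}$ and $\mathcal N$ are bounded in $N$. If $G_{\Phi\Phi}(0)=0$, then*

$$S^{(n)}=\frac{c_n}{6}\Big(1+\frac1n\Big)\ln N+o(\ln N),\qquad\mathcal N=\frac{c_{\mathcal N}}2\ln N+o(\ln N).$$

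*With $r_s(\varepsilon)$ defined by $\sinh2r_s=s/\sinh(\varepsilon/2)$, the prefactors are*

$$c_n=\frac{6n}{\pi^2(n+1)}\int_0^\infty f_n(r_s)\,d\varepsilon,\qquad c_{\mathcal N}=\frac2{\pi^2}\int_0^\infty\left[2r_s+\tfrac12\ln\eta\right]_+d\varepsilon .\tag{14}$$

The mechanism is visible for $Z=z\,v^{1/2}$ with a constant $z=|z|e^{i\theta}$. Equation (4) gives

$$\Sigma_{\Phi\Phi}=s|z|^{-1}v^{-1/2},\qquad\Sigma_{\Pi\Pi}=s|z|\,v^{1/2},\qquad\Sigma_{\Phi\Pi}=-\tan\theta\;\mathbb 1 .$$

The last block does not connect $A$ to $B$. Hence $J\Sigma_{AB}J\Sigma_{BA}$ is $s^2$ times its ground-state value, and (P3) yields

$$\sinh2r_k=s\,\sinh2r_k^0 .\tag{15}$$

This is exact for every region and every $N$. It covers the momentum measurement of Ref. [2], for which $z=(1-2i\sqrt\eta\gamma)^{-1/2}$.

Appendix D shows that any other critical protocol differs from such a state only by changes of bounded rank and changes of arbitrarily small relative size. Neither affects the coefficient of $\ln N$. The same appendix proves the area law.

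### 4.3 The Floating Central Charge

Equation (15) has the form of the interface relation of Ref. [10], with $s$ in the role of the transmission amplitude. The integrals for $n=1,2$ were evaluated for $0<s\le1$ in Refs. [9,10]. They are holomorphic for ${\rm Re}\,s>0$, so those evaluations carry over:

$$c_1=\frac12+s+\frac3{\pi^2}\Big[(s+1)\ln(s+1)\ln s+(s-1){\rm Li}_2(1-s)+(s+1){\rm Li}_2(-s)\Big],$$

$$c_2=1+\frac4{\pi^2}\,{\rm arcosh}^2s .$$

For $n=\frac12$, differentiating Eq. (14) gives $\partial_sc_{1/2}=\frac4{\pi^2}\int_0^\infty(\sinh^2x+s^2)^{-1/2}dx$. In terms of the complete elliptic integral $\mathbf K(u)$ with parameter $u$,

$$c_{1/2}=1+\frac2{\pi^2}\int_0^{\sin^2\theta}\frac{\mathbf K(u)}{1-u}\,du .$$

Each $c_n$ increases strictly with $s$. Every critical protocol in this class therefore obeys

$$1\le c_n<c_n\big|_{s=\sqrt2}.$$

The upper limits are approximately $1.240$, $1.288$ and $1.315$ for $n=\frac12,1,2$. They are approached by strong momentum measurements, for which Ref. [2] fitted $1.25$ and $1.29$ in the first two cases. The lower limit is attained exactly when $g_\Phi=g_\Pi$, however strong the measurements are.

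For small angles, $c_{1/2}\simeq1+\theta^2/\pi$, $c_1\simeq1+3\theta^2/8$ and $c_2\simeq1+4\theta^2/\pi^2$. The dependence on the entanglement measure seen in Ref. [2] thus persists at infinite size, whereas a CFT ground state has a single central charge. Finally, $r_s$ diverges as $\varepsilon\to0$, so $c_{\mathcal N}>0$ for every $\eta>0$.

## 5 Absence of a Subvolume Law for Long-Range Couplings

The model of Ref. [5] is an open chain with

$$H=\frac12\sum_j(\Pi_j^2+\Phi_j^2)+\frac12\sum_{i<j}\frac{(\Phi_i-\Phi_j)^2}{|i-j|^\alpha}.\tag{16}$$

Its local protocol measures each $\Phi_j$ at rate $\gamma$. Its nonlocal protocol measures both $\Phi_i+\Phi_j$ and $\Phi_i-\Phi_j$ at rate $\gamma|i-j|^{-\alpha}$, for all $i<j$. We take $N$ even and $A$ the left half.

**Result 3.** *Fix $0\le\alpha<1$, $\gamma>0$ and $0<\eta\le1$. As $N\to\infty$,*

$$S^{(n)},\;\mathcal N=\begin{cases}\frac{1-\alpha}{4}\ln N+O(1)&\text{(local protocol)},\\ O(1)&\text{(nonlocal protocol)}.\end{cases}\tag{17}$$

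The proof is in Appendix E. The coupling across the cut grows as $N^{1-\alpha}$ in trace norm, but so does the stiffness of every mode except the uniform one. That single soft mode produces the logarithm.

In the nonlocal protocol, the cross terms of $(\Phi_i\pm\Phi_j)^2$ cancel. The protocol is equivalent to local measurements at rates of order $\gamma N^{1-\alpha}$, which stiffen the uniform mode too. The power law and the transition at finite $\gamma$ reported for $\alpha<1$ are therefore finite-size effects.

## 6 Conclusion

For a positive quadratic Hamiltonian, the steady-state entanglement under Gaussian measurements is limited by the rank of the couplings across the cut and by the logarithm of the range of energy scales. For the free boson CFT, all finite-range, translation-invariant critical protocols fall on one curve, parametrized by the phase $\theta$ of the long-wavelength wave function.

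We have not determined the corrections to the logarithm in Result 2, the marginal case $\alpha=1$ of Result 3, or the volume-law coefficient of the random-matrix protocol. It also remains open whether disordered local measurements can exceed the limit $c_n|_{s=\sqrt2}$.

## A The Steady State

The following construction is standard for quadratic forms with positive real part [19]. It uses only that $K$ is symmetric with ${\rm Re}\,K=h>0$.

Put $L=\Omega K$. If $Lu=\lambda u$, then

$$u^\dagger hu={\rm Re}\,\lambda\;u^\dagger\Omega u ,\tag{18}$$

so $L$ has no imaginary eigenvalue. Since $L^\top=-\Omega L\Omega$, the spectrum is symmetric under $\lambda\to-\lambda$, and $\dim E=N$.

For $u,u'\in E$, the vectors $u_t=e^{-tL}u$ and $u'_t$ decay. The product $u_t^\top\Omega u'_t$ is constant and hence zero. Also $\partial_t(u_t^\dagger\Omega u_t)=-2u_t^\dagger hu_t$ and $|u_t|\ge e^{-\|K\|t}|u|$. Therefore

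$$u^\dagger\Omega u=2\int_0^\infty u_t^\dagger hu_t\,dt\ge|u|^2/\kappa .$$

Choose a basis matrix $U$ of $E$ with $U^\dagger\Omega U=\mathbb 1$, and put $\Sigma=UU^\dagger+\bar UU^\top$. Then $\Sigma\Omega$ equals $+1$ on $E$ and $-1$ on $\bar E$. So $\Sigma$ is a pure covariance matrix, and

$$\|\Sigma\|\le2\kappa .\tag{19}$$

For $u\in E$, the left side of Eq. (3) maps $\Omega u$ to $-iLu+i\Sigma\Omega Lu=0$. It is a real matrix, so it also vanishes on the conjugate vectors. This proves Eq. (3).

To prove Eq. (11), consider $K(\xi)=h+\xi G$. Its real part is positive for ${\rm Re}\,\xi>-1/g$, and $E(\xi)$ is holomorphic there. Since $\Omega$ is positive on $E(\xi)$, this space is spanned by $U_0+\bar U_0C(\xi)$, with $\|C(\xi)\|<1$ and $C(0)=0$. The relation $u^\top\Omega u'=0$ makes $C$ symmetric. The Schwarz lemma for the half-plane gives

$$\|C(i)\|\le\left|\frac{i}{i+2/g}\right|=\tanh\delta .$$

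By the Takagi factorization of $C(i)$, the state arises from $\Sigma_0$ by squeezing independent modes, each by at most $\delta$. This is Eq. (11).

## B Proof of the Level Repulsion

The normal form [15] provides vectors $a_k$ supported in $A$ and $b_k$ supported in $B$, with $a_k^\dagger\Omega a_l=b_k^\dagger\Omega b_l=\delta_{kl}$, such that

$$a_k+t_k\bar b_k\in E,\qquad b_k+t_k\bar a_k\in E,\qquad\Sigma_{AA}\ge\sum_k\cosh(2r_k)\,a_ka_k^\dagger ,$$

and likewise for $\Sigma_{BB}$. Let $U_A,U_B$ have the columns $a_k,b_k$ with $k\in I$. Since $\|\Omega\|=1$, Eq. (19) gives

$$|x|^2\le|U_{A,B}\,x|^2\le2\kappa|x|^2,\qquad\cosh2r_k\le2\kappa .$$

For $u,u'\in E$ we have $u^\top Ku'=u^\top\Omega Lu'=0$. Insert $u=a_k+t_k\bar b_k$ and $u'=b_l+t_l\bar a_l$. With $t={\rm diag}(t_k)_{k\in I}$, $K_1=U_A^\top K\bar U_A$ and $K_2=U_B^\dagger KU_B$, this gives the Sylvester equation

$$K_1t+tK_2=-U_A^\top KU_B-t\,U_B^\dagger K\bar U_A\,t .\tag{20}$$

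The right side has rank at most $2R$. Let $Q$ be a $p\times(p-2R)$ isometry into its kernel.

Since $h>0$ and $G\ge0$, the numerical ranges of $K_1$ and $K_2$ lie in the first quadrant. Hence

$$\mathcal A=e^{-i\pi/4}K_1+(e^{-i\pi/4}K_2)^\dagger$$

has its numerical range in the sector $|\arg|\le\pi/4$. Let $P$ be its Hermitian part. Then $\mathcal A=P^{1/2}(\mathbb 1+i\mathcal C)P^{1/2}$, with $\mathcal C$ Hermitian and $\|\mathcal C\|\le1$. We obtain

$$|\det\mathcal A|\le2^{p/2}\det P,\qquad P\ge a_-\equiv\sqrt2\,\lambda_{\min}(h),\qquad\|\mathcal A\|\le a_+\equiv4\kappa\|K\| .$$

The Hermitian part of $Q^\dagger\mathcal AtQ$ equals that of $e^{-i\pi/4}Q^\dagger(K_1t+tK_2)Q$, which is zero. So $Q^\dagger\mathcal A(\mathbb 1-t/\tau)Q$ has Hermitian part $Q^\dagger PQ$. It follows that

$$\frac{\det P}{a_+^{2R}}\le\det(Q^\dagger PQ)\le\left|\det Q^\dagger\mathcal A(\mathbb 1-t/\tau)Q\right|\le\frac{|\det\mathcal A|}{a_-^{2R}}\;{\prod_{k\in I}}'\,|1-t_k/\tau| .$$

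The first step is Cauchy interlacing. The second is the Ostrowski–Taussky inequality: a matrix with positive Hermitian part has a determinant at least as large in modulus as that part. The third is Horn's inequality for the product of the $p-2R$ largest singular values, together with the fact that all singular values of $\mathcal A$ are at least $a_-$. All three are in Ref. [17]. Since $a_+/a_-\le(2\kappa)^2$, Eq. (8) follows.

## C Ground-State Entanglement Spectrum

Let $N=4\ell$. The reflection through the centres of $A$ and $B$ preserves both regions and splits the state into two sectors. In each sector, the reflection through the cuts splits $v$ into an even part $v_+$ and an odd part $v_-$, acting on the sites $x=\frac12,\dots,\ell-\frac12$. They differ by $v_--v_+=2e_1e_1^\top$, where $e_1$ is the site next to the cut.

Diagonalize $v_+^{1/2}$ and $v_-^{1/2}$ by one congruence, applied in both $A$ and $B$. This shows that the numbers $e^{-4r_k^0}\le1$ are the eigenvalues of $v_-^{-1/2}v_+^{1/2}$.

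Put $\omega^2+m^2=4\sinh^2(a/2)$. Depending on the sector, let $(\varphi,\tilde\varphi)$ be $(\cosh,\sinh)$ or $(\sinh,\cosh)$, evaluated at $a(\ell-x)$. For $x\le y$, the resolvents $\mathcal G_\pm=(v_\pm+\omega^2)^{-1}$ are

$$\mathcal G_-=\frac{\sinh(ax)\,\varphi(y)}{\sinh a\;\varphi(0)},\qquad\mathcal G_+=\frac{\cosh(ax)\,\varphi(y)}{\sinh a\;\tilde\varphi(0)},\qquad\mathcal G_+-\mathcal G_-=\frac{2\varphi(x)\varphi(y)}{\sinh a\,\sinh2a\ell}.$$

The rank-one formula gives $\det v_-/\det v_+=\mathcal G_+/\mathcal G_-$, evaluated at $x=y=\frac12$ and $\omega=0$. The product over both sectors is $\coth^2(a/2)=1+4/m^2$. This proves the second part of Eq. (10).

For the first part, write $\mathbb 1-v_-^{-1/2}v_+^{1/2}=\mathcal D\mathcal H$, with

$$\mathcal D=\frac2\pi\int_0^\infty\mathcal G_-\,d\omega,\qquad\mathcal H=\frac2\pi\int_0^\infty\omega^2(\mathcal G_+-\mathcal G_-)\,d\omega .$$

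Its eigenvalues are $1-e^{-4r_k^0}=\cosh^{-2}(\varepsilon_k/4)$. Since $a\ell$ is bounded below,

$$0\le\mathcal G_-\le C\,\frac{e^{-a|x-y|}-e^{-a(x+y)}}{\sinh a},\qquad0\le\mathcal G_+-\mathcal G_-\le C\,\frac{e^{-a(x+y)}}{\sinh a}.$$

Both bounds decrease with $a$, so we may set $m=0$ in them and integrate. This gives

$$\mathcal D\le C\ln\frac{x+y+\frac12}{|x-y|+\frac12},\qquad\mathcal H\le\frac C{(x+y)^2}.$$

Now let $x,y\to\infty$ with a limiting ratio different from one, and $x/N\to0$. Rescaling $\omega$ by $x$ and using dominated convergence gives, with $u=\ln(x/y)$,

$$\mathcal D\to\frac1\pi\ln\coth\frac{|u|}2,\qquad xy\,\mathcal H\to\frac1{2\pi\cosh^2(u/2)} .$$

These functions are integrable in $u$. By the bounds above, constant multiples of them dominate the lattice kernels on each cell $[x,x+1]\times[y,y+1]$. Their Fourier transforms are $\tanh(\pi\nu/2)/\nu$ and $2\nu/\sinh\pi\nu$, with product $\cosh^{-2}(\pi\nu/2)$.

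For each $j\ge1$, the quantity $x\,[(\mathcal D\mathcal H)^j]_{xx}$ is thus a dominated Riemann sum for a $2j$-fold convolution. It is uniformly bounded, and it converges when $1\ll x\ll N$. Summing over $x$ gives

$$\frac{{\rm Tr}(\mathcal D\mathcal H)^j}{\ln N}\to\int_{-\infty}^\infty\frac{d\nu}{2\pi}\cosh^{-2j}\frac{\pi\nu}2=\int_0^\infty\frac{d\varepsilon}{2\pi^2}\cosh^{-2j}\frac\varepsilon4 .$$

On $[0,1]$, convergence of moments implies weak convergence. Adding the two sectors proves the first part of Eq. (10).

## D Proof of the Classification

**Area law.** Let $G_{\Phi\Phi}(0)>0$. The radicand in Eq. (12) is real only where $G_{\Phi\Phi}=0$. There $b=0$ and $q\ne0$, so a real radicand equals $w^2>0$. Hence $Z$ is analytic in $q$ and $m^2$, including at $m=0$.

Equation (18) reads $w^2+|Z|^2=2\,{\rm Re}\,\lambda\;{\rm Re}\,Z$. Moreover $Z\neq0$, since $Z=0$ would require $w^2-iG_{\Phi\Phi}=0$. So ${\rm Re}\,Z>0$ everywhere. By compactness, $\Sigma(q)$ is analytic and bounded in a strip independent of $N$. The entries of $\Sigma$ therefore decay exponentially with distance, $\|\Sigma_{AB}\|_1$ is bounded, and (P3) gives the area law.

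**Level density.** Let $G_{\Phi\Phi}(0)=0$. Positivity gives $b(0)=0$. Both functions are even, so both are $O(q^2)$.

Let $w_0(q)=2|\sin(q/2)|$, and let $\zeta(q)$ be $Z/w$ at $m=0$. This function is continuous and even, with ${\rm Re}\,\zeta>0$ and

$$\zeta(0)=z\equiv\sqrt{\frac{1-ig_\Phi}{1-ig_\Pi}},\qquad\arg z=\theta .$$

Write $\zeta=\beta_1z+i\beta_2$ with real functions $\beta_{1,2}$. Then $\beta_1>0$ and $\beta_2(0)=0$.

By the Weierstrass theorem, there are even real trigonometric polynomials $\lambda>0$ and $\phi$ such that $\lambda^2$ and $w_0\phi$ approximate $\beta_1$ and $\beta_2$ uniformly, to any prescribed accuracy. To find $\phi$, first approximate $\beta_2$ by a function vanishing near $q=0$, and divide by $w_0$. Put

$$Z'=\lambda^2zw+iw_0^2\phi .$$

This state arises from $zw$ by the symplectic map

$$S=\begin{pmatrix}1&0\\-w_0^2\phi&1\end{pmatrix}\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}.$$

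The matrices $\lambda$ and $w_0^2\phi$ are banded, and $[\lambda^{-1},T]=-\lambda^{-1}[\lambda,T]\lambda^{-1}$. So ${\rm rank}\,[S,T]$ is bounded in $N$.

Fix $\delta'>0$. Outside a bounded number of lattice momenta, $w_0/w$ is as close to one as we wish. At all other momenta, $Z/w$ and $Z'/w$ are then both close to $\zeta$, which ranges over a compact subset of the right half-plane. By Eq. (4), a sufficiently good approximation makes their covariance matrices agree there within factors $e^{\pm2\delta'}$.

Let $F_z$ be the counting function of the state $zw$. Properties (P1) and (P2) give

$$F_z(\rho+\delta')-C_{\delta'}\le F(\rho)\le F_z(\rho-\delta')+C_{\delta'}\qquad(\rho>\delta').$$

Divide by $\ln N$ and use Eqs. (10) and (15). Letting $N\to\infty$ and then $\delta'\to0$, we find

$$\frac{F(\rho)}{\ln N}\to\frac2{\pi^2}\,{\rm arsinh}\frac{s}{\sinh2\rho}.\tag{21}$$

**Entropies.** The limit (21) also holds in $L^1(0,\infty)$. For the ground state this follows from Scheffé's lemma, because by Eq. (10) the integrals converge to $\frac14$, which is the integral of the limit.

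In general $G\le2\,{\rm diag}(G_{\Phi\Phi},G_{\Pi\Pi})\le gh$ for some fixed $g$. Equation (11) gives $F(\rho)\le F_0(\rho-\delta)$ for $\rho>\delta$, which controls large $\rho$. For bounded $\rho$, Eq. (9) gives $F(\rho)\le C(1+|\ln\rho|)\ln N$, since $R=O(1)$ and $\kappa=O(N^2)$. Dominated convergence then gives convergence in $L^1$.

Finally, $S^{(n)}=\int_0^\infty f_n'(\rho)F(\rho)\,d\rho$ with $f_n'$ bounded, and $\mathcal N$ has the same form. Changing variables from $\rho$ to $\varepsilon$ gives Eq. (14).

## E The Long-Range Chain

**A criterion for bounded entanglement.** Let $W$ be symmetric with nonnegative Hermitian part. Suppose that $\|W\|$, $\|W^{-1}\|$ and $\|[T,W]\|_1$ are bounded in $N$. We claim that the state $Z=W^{1/2}$ has bounded $\|\Sigma\|$, $\|\Sigma_{AB}\|_1$ and $\sum_kr_k$.

The resolvent $\mathcal G=(W+\omega^2)^{-1}$ obeys $\|\mathcal G\|^2\le(\|W^{-1}\|^{-2}+\omega^4)^{-1}$. The representations

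$$Z=\frac2\pi\int_0^\infty W\mathcal G\,d\omega,\qquad[T,Z]=\frac2\pi\int_0^\infty\omega^2\,\mathcal G\,[T,W]\,\mathcal G\,d\omega$$

therefore bound $\|Z\|$ and $\|[T,Z]\|_1$. Also ${\rm Re}\,x^\dagger W\mathcal Gx\ge|W\mathcal Gx|^2$, and integrating this bounds $X={\rm Re}\,Z$ below. The claim follows from Eq. (4), the product rule for commutators, and (P3).

**Rescaling.** Write the potential matrix of Eq. (16) as $V=\mathbb 1+\Delta$, and put $\chi=N^{(\alpha-1)/2}$. A uniform rescaling of the fields does not change the entanglement, so we may use $W=\chi^2(V-iG_{\Phi\Phi})$.

The degrees $d_j=\sum_{i\ne j}|i-j|^{-\alpha}$ satisfy $\frac12\le\chi^2d_j\le2/(1-\alpha)$. Hence $\chi^2\Delta$ has bounded norm. In terms of the half-integer distances $x,y$ from the cut, $-\Delta_{AB}$ is the matrix $(x+y)^{-\alpha}$. It is positive semidefinite, being a mixture of matrices $e^{-ux}e^{-uy}$. Its trace norm is therefore its trace, and

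$$\chi^2\|\Delta_{AB}\|_1=\chi^2\sum_x(2x)^{-\alpha}=O(1).$$

**Nonlocal protocol.** Here $G_{\Phi\Phi}=4\sqrt\eta\gamma\,{\rm diag}(d_j)$ commutes with $T$. So $\|W\|$ and $\|[T,W]\|_1$ are bounded. In addition $-{\rm Im}\,W\ge2\sqrt\eta\gamma$, which bounds $W^{-1}$. The criterion gives the second line of Eq. (17).

**Local protocol.** Here $G_{\Phi\Phi}=2\sqrt\eta\gamma\,\mathbb 1$. The normalized uniform vector $e$ is an eigenvector of $W$, with eigenvalue $\chi^2(1-2i\sqrt\eta\gamma)$. Every coupling is at least $N^{-\alpha}$, so comparison with the complete graph gives $\chi^2\Delta\ge1$ on $e^\perp$.

Replace the eigenvalue on $e$ by $1$. The resulting matrix meets the criterion; call its state $\Sigma'$. The states $\Sigma$ and $\Sigma'$ differ only in the uniform mode. There $\Sigma'=\mathbb 1$, while $\Sigma$ has eigenvalues $\lambda^{\pm1}$ with $\lambda\asymp1/\chi$. Hence $\Sigma\ge\Sigma'$ on a subspace of codimension one. By (P1), $r_{k+1}\le r_k'$, so $\sum_{k\ge2}r_k=O(1)$.

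For an upper bound on $r_1$, put $\hat e=(e,0)$. Equation (4) gives $\Sigma_{AB}=C\chi^{-1}\hat e_A\hat e_B^\top$ plus a matrix of bounded trace norm. Since $\hat e_B^\top J\hat e_B=0$, the term of order $\chi^{-2}$ in ${\rm Tr}(J\Sigma_{AB}J\Sigma_{BA})$ vanishes. By (P3), $\sinh^22r_1=O(1/\chi)$.

For a lower bound, let $x$ be the unit eigenvector of $\Sigma$ in the uniform mode with eigenvalue $1/\lambda$, and let $y=TJx$. Because $e^\top Te=0$, the vector $y$ is orthogonal to the uniform mode, so $y^\top\Sigma y\le C$. On the span of $x$ and $y$, the form $\Sigma+e^{-2\rho}T\Omega$ has determinant at most $C/\lambda-e^{-4\rho}$. It has a negative eigenvalue whenever $e^{4\rho}<\lambda/C$, so $e^{4r_1}\ge\lambda/C$.

The two bounds give $2r_1=\frac12\ln(1/\chi)+O(1)=\frac{1-\alpha}4\ln N+O(1)$. With Eqs. (5) and (6), this is the first line of Eq. (17).
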